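\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{L\^e numbers and ramification of finite maps}
\author{Claude}
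\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:(\C^n,0)\to(\C^n,0)$ be a finite holomorphic map, and let $V$ be a
singular hypersurface whose preimage $W$ is irreducible. Jelonek, Jorge P\'erez
and Ara\'ujo dos Santos conjectured that the generic L\^e numbers of $W$ dominate
those of $V$ in the lexicographic order, whatever the ramification of $F$ along
$W$. We prove this conjecture.

The main step is a restriction on $V$: if $F$ is ramified along every component
of the preimage of a reduced hypersurface, then that hypersurface is a free
divisor. If all the ramification indices equal some $r\geq2$, then either the
top-dimensional L\^e number increases strictly, or $V$ has normal crossings. If all
the indices are at least $6$, then $V$ always has normal crossings, and this
bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:(\C^n,0)\to(\C^n,0)$, $n\geq2$, be a finite holomorphic map germ, and let
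$V=\{g=0\}$ be a reduced hypersurface in its target. We give the preimage
$W=F^{-1}(V)$ its reduced structure, with equation $h$. One expects $W$ to be at
least as singular as $V$. For example, Giraldo and Roeder proved that $W$ is
singular whenever $V$ is \cite{GR}.

For non-isolated singularities the Milnor number is replaced by the generic
{\it L\^e numbers} $\lambda^i(g)$ of Massey \cite{Massey}. Equivalently, one uses
the {\it Segre numbers} $e_k(g)=\lambda^{n-k}(g)$ of the Jacobian ideal, as
defined by Gaffney and Gassler \cite{GG}. Suppose that $V$ is singular and that
$V$ and $W$ are irreducible. Then $g\circ F=h^r$ up to a unit, where $r\geq 1$ is
the {\it ramification index} of $F$ along $W$. Jelonek, Jorge P\'erez and
Ara\'ujo dos Santos conjectured that for every $r$
\begin{equation}\tag{$*$}\label{eq:conj}
(e_1(h),\ldots,e_n(h))\ \geq_{\rm lex}\ (e_1(g),\ldots,e_n(g)),
\end{equation}
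see \cite[Conjecture 8.3]{JJA}. They proved this for $r=1$, and for isolated
singularities with arbitrary $r$ \cite[Theorems 5.1 and 4.2]{JJA}.

If $r=1$, the chain rule places the Jacobian ideal of $h$ inside the pullback of
the Jacobian ideal of $g$. For $r\geq2$ it gives such an inclusion only after
multiplication by $h^{r-1}$, so passing to the reduced equation could lower the
invariants. In this note we prove \eqref{eq:conj} in all cases
(Corollary~\ref{cor:conj}). The proof rests on two consequences of ramification.

\vspace{2mm}

\noindent {\bf (A)} \ {\bf (a restriction on $V$)} \ If $F$ is ramified along every
component of $W$, then $V$ is a free divisor in the sense of K. Saito
(Theorem~\ref{th:free}). In particular, $V$ is smooth or is singular in
codimension one.

\vspace{2mm}

\noindent {\bf (B)} \ {\bf (a restriction on $F$)} \ If $g\circ F=h^r$ and $V$ has no
trivial factor, then every component of $F$ vanishes to order at least $r$ at the
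origin (Proposition~\ref{prop:order}).

\vspace{2mm}

Along a codimension two component of $\Sing V$, passing from $g\circ F$ to $h$
costs at most a factor $r^2$ in the transversal Milnor number. By {\bf (B)}, the
multiplicity of the pullback of this component gains at least the same factor.
Equality can occur only if the transversal singularity is a node. In
section~\ref{s:nodal} we show that a free divisor whose transversal singularities
are all nodes has normal crossings. We obtain the following statements, which
need no irreducibility assumption.

\vspace{2mm}

$\bullet$ \ If $g\circ F=h^r$ with $r\geq2$, then $e_2(h)>e_2(g)$, or $V$ has normal
crossings (Theorem~\ref{th:main}).

$\bullet$ \ If the ramification indices along the components of $W$ are all at least
$6$, then $V$ has normal crossings (Corollary~\ref{cor:six}).

\vspace{2mm}

The stronger conjecture that $e_k(h)\geq e_k(g)$ for each $k$ separately
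\cite[Conjectures 8.1 and 8.2]{JJA} is not settled here.

\section{Preliminaries}

\subsection{Notations regarding Segre numbers}

\begin{para}
Let $J(g)$ be the Jacobian ideal of $g$, and let $f_1,\ldots,f_n$ be general
linear combinations of the partial derivatives. Starting from $P_0=[\C^n]$, write
$$P_{k-1}\cdot{\rm div}(f_k)=P_k+\Lambda_k(g),$$
where $\Lambda_k(g)$ is the part of this cycle supported on the zero set of $J(g)$.
Then $e_k(g)=\mult\Lambda_k(g)$, the multiplicity being taken at the origin
\cite{GG}. These numbers depend only on the integral closure of $J(g)$. Hence
they do not change when $g$ is multiplied by a unit, and we will absorb units
into $g$ and $h$ freely.
\end{para}

\begin{para}\label{p:transv}
As $g$ is reduced, the zero set $\Sing V$ of $J(g)$ has codimension at least two
in $\C^n$. Therefore
\begin{equation}\label{eq:e2}
e_1(g)=0,\qquad \Lambda_2(g)=\sum_\Sigma\mu_\Sigma(g)\,[\Sigma].
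\end{equation}
Here $\Sigma$ runs over the irreducible germs in $V$ of dimension $n-2$, and
$\mu_\Sigma(g)$ is the Samuel multiplicity of $J(g)$ along $\Sigma$. It is zero
unless $\Sigma\subset\Sing V$.

Let $t:(\C^n,0)\to(\C^{n-2},0)$ be any map which is finite on $\Sigma$. Near a
general point $q\in\Sigma$ the fibres of $t$ are smooth surfaces transversal to
$\Sigma$, and $J(g)$ is integral over the Jacobian ideal relative to $t$
\cite{Teissier}. Thus $\mu_\Sigma(g)$ is the Milnor number at $q$ of the
restriction of $g$ to the fibre of $t$. We call $V$ {\it nodal in codimension one}
if $\mu_\Sigma(g)\leq1$ for every $\Sigma$. We say that $V$ has {\it normal
crossings} if $g=y_1\cdots y_b$ in suitable coordinates, for some $b\geq 1$.
\end{para}

\subsection{Free divisors}

\begin{para}\label{p:log}
We refer to \cite{Saito} for the following facts. A meromorphic $1$--form $\omega$
is {\it logarithmic} along $V$ if $g\omega$ and $g\,d\omega$ are holomorphic. By
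Hartogs' theorem, this can be tested outside an analytic set of codimension two.
Such forms make up a module $\Omega^1(\log V)$. This module and the module
$\Der(-\log V)$ of vector fields tangent to $V$ are dual to each other. The divisor
$V$ is {\it free} if they are free. In that case the exterior product of a basis of
$\Omega^1(\log V)$ is a unit times $dy_1\wedge\cdots\wedge dy_n/g$.
\end{para}

\begin{para}\label{p:CM}
Set $\cJ=J(g)\cO_V$, and let $\cO$ be the local ring of $(\C^n,0)$. There is an exact
sequence
$$0\to\Der(-\log V)\to\cO^{n+1}\to\cO\to\cO_V/\cJ\to0.$$
Hence, if $V$ is free and singular, then $\cO_V/\cJ$ is Cohen--Macaulay of
dimension $n-2$, cf. \cite{Aleksandrov}.
\end{para}

\begin{para}\label{p:split}
A logarithmic vector field which is nonzero at the origin splits off a trivial
factor. Repeating this, we find coordinates in which
$$V=V_0\times\C^{n-m},\qquad V_0\subset\C^m,$$
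and all the vector fields tangent to $V_0$ vanish at the origin. Then every element
of $\Der(-\log V)$ preserves the ideal $\mathfrak p=(y_1,\ldots,y_m)$. If $V$ is
singular, then $m\geq2$.
\end{para}

\subsection{The trace of a finite map}

\begin{para}\label{p:trace}
Fix a finite representative $F:X\to Y$ of degree $N$, with $F^{-1}(0)=\{0\}$.
Since $X$ and $Y$ are smooth, $\cO_{X,0}$ is a free $\cO_{Y,0}$--module. Summation
over the fibres defines the trace $\Tr$ of meromorphic functions and forms. It is
$\cO_Y$--linear, and $\Tr\circ F^*$ is multiplication by $N$.

Let $Z$ be the singular locus of the union of $V$ and the branch locus. It has
codimension at least two. Near a point $q\in Y\setminus Z$ choose coordinates in
which this union is contained in $\{y_1=0\}$. Near each point of $F^{-1}(q)$ the map
is then $(z,w)\mapsto(z^e,w)$ for some $e\geq1$, where $w=(y_2,\ldots,y_n)$. For this
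local map, for $b$ holomorphic and $k\in\mathbb Z$, one has
\begin{equation}\label{eq:trace}
\Tr(z^kb)\in y_1^{\lceil k/e\rceil}\cO_{Y,q},\qquad
\Tr\Big(b\,\frac{dz}{z}\Big)=\frac{\Tr(b)}{e}\,\frac{dy_1}{y_1}.
\end{equation}
In particular, the trace of a holomorphic function or $1$--form is holomorphic.
\end{para}

\section{Ramification and free divisors}

\subsection{The freeness of $V$}
Kawakami and Totaro used the trace to split the pullback of differential forms,
in order to prove Bott vanishing \cite{KT}. We use a splitting of the same kind,
twisted by $h$. The twist turns logarithmic forms on the target into
holomorphic forms on the source.

\begin{theorem}\label{th:free}
If $F$ has ramification index at least $2$ along every component of $W$, then $V$
is a free divisor.
\end{theorem}

\begin{proof}
We claim that the following $\cO_{Y,0}$--linear maps are well defined:
$$\Omega^1(\log V)\xrightarrow{\ \alpha\ }\Omega^1_{X,0}
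\xrightarrow{\ \beta\ }\Omega^1(\log V),\qquad
\alpha(\omega)=h\,F^*\omega,\quad \beta(\eta)=\Tr(\eta/h).$$
It suffices to check this over $Y\setminus Z$. Over a point outside $V$ the function
$h$ is invertible, and the claim follows from \ref{p:trace}.

Over a point of $V\setminus Z$ every local sheet has the form $(z,w)\mapsto(z^e,w)$
with $e\geq2$, and $h$ is a unit times $z$. Since $F^*(dy_1/y_1)=e\,dz/z$, the form
$\alpha(\omega)$ is holomorphic. Next, write
$$\frac{\eta}{h}=b_1\frac{dz}{z}+\sum_{j\geq2}z^{-1}b_j\,dy_j$$
with $b_j$ holomorphic. By \eqref{eq:trace}, the trace of the first term is
logarithmic. The traces of the other terms are holomorphic, because
$\lceil-1/e\rceil=0$ for $e\geq2$. This proves the claim.

Now $\beta\circ\alpha$ is multiplication by $N$. Hence $\Omega^1(\log V)$ is a direct
summand of $\Omega^1_{X,0}$, which is a free $\cO_{Y,0}$--module of finite rank. Thus
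it is free.
\end{proof}

\begin{corollary}
If $V$ is normal and singular, then $F$ is unramified along some component of $W$.
\end{corollary}

\begin{proof}
By \ref{p:CM}, a singular free divisor is singular in codimension one.
\end{proof}

\subsection{The order of $F$}
Differential operators descend to direct summands, a fact used for instance in
\cite{Smith}. Here, the operators of order less than $r$ descend to logarithmic ones.

\begin{proposition}\label{prop:order}
Assume that $g\circ F=h^r$ with $r\geq2$, and choose coordinates as in
\ref{p:split}. Then $F_i=y_i\circ F$ belongs to $\fm_{X,0}^r$ for $1\leq i\leq m$.
\end{proposition}

\begin{proof}
Suppose that $F_i$ has order $k<r$ for some $i\leq m$. Take an operator $D$ of order
$k$ with constant coefficients such that $(DF_i)(0)\neq0$, and define
$$Q:\cO_Y\to\cO_Y,\qquad Q(a)=\Tr\big(D(a\circ F)\big).$$
The trace is $\cO_Y$--linear, so all the $(k+1)$--fold commutators of $Q$ with
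functions vanish. Hence $Q$ is a holomorphic differential operator of order at most
$k$. Since $F^{-1}(0)=\{0\}$,
\begin{equation}\label{eq:unit}
Q(y_i)(0)=N\cdot(DF_i)(0)\neq0.
\end{equation}

For $l\geq1$, the operator $D$ maps the ideal $(h^{rl})$ into $(h^{rl-k})$. As
$\lceil(rl-k)/r\rceil=l$, formula \eqref{eq:trace} shows that $Q$ preserves every ideal
sheaf $(g^l)$.

By Theorem~\ref{th:free}, $\Der(-\log V)$ has a basis $\delta_1,\ldots,\delta_n$.
A theorem of Calder\'on-Moreno \cite{CM} now gives
$$Q=\sum_{|\gamma|\leq k}a_\gamma\,\delta_1^{\gamma_1}\cdots\delta_n^{\gamma_n}$$
with holomorphic coefficients. Let us recall the reason. Such an expression exists
and is unique on $Y\setminus V$. At a smooth point of $V$, with local equation $y_1$,
an operator preserving all the ideals $(y_1^l)$ is a polynomial in
$y_1\partial_1,\partial_2,\ldots,\partial_n$ with holomorphic coefficients. So each
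$a_\gamma$ is holomorphic outside $\Sing V$, and hence everywhere.

Each $\delta_j$ preserves $\mathfrak p$, so $Q(y_i)\in\mathfrak p$. This contradicts
\eqref{eq:unit}.
\end{proof}

\begin{corollary}\label{cor:mult}
Assume that $g\circ F=h^r$ with $r\geq2$. If $\Sigma$ is a component of $\Sing V$ of
dimension $n-2$, then its flat pullback satisfies
$$\mult F^*[\Sigma]\ \geq\ r^2\cdot\mult\Sigma.$$
\end{corollary}

\begin{proof}
In the coordinates of \ref{p:split} we have $\Sigma=\Sigma_0\times\C^{n-m}$. Put
$R=\C\{y_1,\ldots,y_m\}$, so that $\cO_{X,0}$ is flat over $R$. Let $P$ be a general
$2$--plane through the origin of $X$. Then $P\cap F^{-1}(\Sigma)=\{0\}$ as germs, so
$\cO_P$ is a finite $R$--module of dimension two.

Write $\chi$ for the alternating sum of the lengths of the Tor modules. By flatness,
$$\mult F^*[\Sigma]
=\chi^{\cO_{X,0}}(\cO_{\Sigma_0}\otimes_R\cO_{X,0},\,\cO_P)
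=\chi^R(\cO_{\Sigma_0},\cO_P).$$
The two $R$--modules have complementary dimensions. Hence the last number is at least
the product of their multiplicities with respect to $\fm_R$ \cite[V.B]{Serre}. The
first multiplicity is $\mult\Sigma$. The second one is the Samuel multiplicity of the
ideal $(F_1,\ldots,F_m)\cO_P$. By Proposition~\ref{prop:order} this ideal lies in
$\fm_P^r$, so its multiplicity is at least $r^2$.
\end{proof}

\section{Free divisors which are nodal in codimension one}\label{s:nodal}

\subsection{The general plane section}
The next statement concerns $V$ alone. Faber conjectured it, and it is proved in
\cite{Faber,GS} when the normalization of $V$ is Gorenstein. From those papers we take
the comparison of $\cJ$ with the conductor, and the use of Piene's formula
\cite{Piene}. We apply this formula on a general plane section, where no hypothesis on
the normalization is needed.

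\begin{proposition}\label{prop:nc}
A free divisor which is nodal in codimension one has normal crossings.
\end{proposition}

\begin{proof}
We may assume that $V$ is singular and $n\geq3$. Let $\widetilde V$ be the normalization
of $V$.

\vspace{1mm}

{\it Step 1. The choice of a plane.} To $y\in V\setminus\Sing V$ associate the line
$\C y$ and the tangent hyperplane $T_yV$. The limits $(l,T)$ of these pairs as $y\to0$
form a projective variety of dimension at most $n-2$. For a fixed pair, the planes $P$
with $l\subset P\subset T$ form a family of dimension at most $n-3$. The Grassmannian
of planes has dimension $2n-4$. Hence a general plane $P$ through the origin satisfies
$l\subset P\subset T$ for no limit pair.

Fix such a plane, given by linear forms $\ell=(\ell_1,\ldots,\ell_{n-2})$. We may also
assume that $P\cap\Sing V=\{0\}$, and that $C=V\cap P$ is a reduced curve with
$\mult C=\mult V$. Let $\widetilde C$ be its normalization, $\delta$ its delta
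invariant, and $b$ its number of branches. Set
$$\nu=\dim\,\cO_C/\cJ\cO_C.$$

{\it Step 2. An upper bound for $\nu$.} The fractional ideals $\Hom(\cJ,\cO_V)$ and
$\cO_{\widetilde V}$ agree at smooth points and at points where $g=y_1y_2$. Both
satisfy Serre's condition $S_2$, so they are equal. We get an exact sequence
$$0\to\cO_V\to\cO_{\widetilde V}\to M\to0,\qquad M=\Ext^1_{\cO_V}(\cO_V/\cJ,\cO_V).$$
By \ref{p:CM}, the ring $\cO_V/\cJ$ is Cohen--Macaulay of dimension $n-2$, and $M$ is
its canonical module. Thus $\ell$ is an $M$--regular sequence, and $\dim M/\ell M=\nu$.
Moreover, $\cJ$ is a maximal Cohen--Macaulay module over the Gorenstein ring $\cO_V$,
hence so is its dual $\cO_{\widetilde V}$.

It follows that $A=\cO_{\widetilde V}/\ell\cO_{\widetilde V}$ is torsion free over
$\cO_C$, and contains $\cO_C$ with codimension $\nu$. Therefore
$A\subset\cO_{\widetilde C}$, and
\begin{equation}\label{eq:upper}
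\nu\leq\delta,\quad\text{with equality only if } A=\cO_{\widetilde C}.
\end{equation}

{\it Step 3. A lower bound for $\nu$.} Let $\gamma$ be a branch of $C$, of multiplicity
$m_\gamma$. Let $c_\gamma$ be the order along $\gamma$ of the conductor $\mathfrak c$
of $C$. By Step 1, the limit of the tangent hyperplanes of $V$ along $\gamma$ does not
contain $P$. So $J(g)$ and $J(g|_P)$ have the same order along $\gamma$.

This order is $c_\gamma+m_\gamma-1$. Indeed, in coordinates $(u,v)$ on $P$, the
generator $du/g_v=-dv/g_u$ of the dualizing module of $C$ has a pole of order
$c_\gamma$ on $\gamma$. Hence $\cJ\cO_C$ lies in an ideal of $\cO_{\widetilde C}$ which
is contained in $\mathfrak c$ with codimension $\sum_\gamma(m_\gamma-1)$. Since
$\dim\cO_C/\mathfrak c=\delta$, we obtain
\begin{equation}\label{eq:lower}
\nu\geq\delta+\mult V-b.
\end{equation}

{\it Step 4. Conclusion.} As $b\leq\mult V$, the bounds \eqref{eq:upper} and
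\eqref{eq:lower} give $\mult V=b$ and $A=\cO_{\widetilde C}$. The maximal ideals of $A$
correspond to the irreducible components of $V$. So $V$ has $b$ components
$V_i=\{g_i=0\}$, and each of them is smooth.

We finish as in \cite{Saito,Faber}. The residue of a logarithmic $1$--form along $V_i$ is
holomorphic outside codimension two in $V_i$, since $V$ is nodal in codimension one.
Hence it is holomorphic on $V_i$. A logarithmic $1$--form with zero residues is
holomorphic, so the forms $dg_i/g_i$ and $dy_j$ generate $\Omega^1(\log V)$. Choose a
basis among them. Its exterior product is a unit times
$dy_1\wedge\cdots\wedge dy_n/g$, by \ref{p:log}. Thus the basis contains every
$dg_i/g_i$, and $dg_1\wedge\cdots\wedge dg_b$ does not vanish at the origin.
\end{proof}

\subsection{The case of large ramification indices}

\begin{corollary}\label{cor:six}
If $F$ has ramification index at least $6$ along every component of $W$, then $V$ has
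normal crossings.
\end{corollary}

\begin{proof}
Write $g\circ F=\prod_ih_i^{r_i}$, with the $h_i$ irreducible and distinct. The Jacobian
determinant of $F$ is divisible by $\prod_ih_i^{r_i-1}$, and $r_i-1\geq5r_i/6$. Hence
$|\Jac F|^2\,|g\circ F|^{-5/3}$ is bounded near the origin. By change of variables,
$|g|^{-5/3}$ is locally integrable. By Fubini's theorem, the same holds on almost every
transversal slice in \ref{p:transv}.

A plane curve singularity of multiplicity at least three has log canonical threshold at
most $2/3$. For $A_k$ the threshold is $\frac12+\frac1{k+1}$. So $|g|^{-5/3}$ is integrable
at a singular point of a plane curve only if that point is a node. Thus $V$ is nodal in
codimension one. Now apply Theorem~\ref{th:free} and Proposition~\ref{prop:nc}.
\end{proof}

\begin{example}\label{ex:klein}
The bound $6$ is sharp. Klein's icosahedral binary forms $f,H,T$, of degrees $12,20,30$,
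are pairwise coprime and satisfy $T^2+H^3=1728f^5$. The map $F=(T,H)$ is finite, and it
has ramification index $5$ along each of the twelve lines over the cusp
$\{y_1^2+y_2^3=0\}$.
\end{example}

\begin{remark}
Let $\Delta$ be a totally invariant reduced divisor of a non-invertible endomorphism of
$\bP^{n-1}$. Corollary~\ref{cor:six} applies to the cone over $\Delta$ and to a lift of a
suitable iterate. Hence $\Delta$ is a union of hyperplanes, as predicted by the linearity
conjecture (see \cite{Horing}). We claim no priority for this consequence, nor for
Proposition~\ref{prop:nc}, which we need only as a step towards \eqref{eq:conj}.
\end{remark}

\section{Ramification and L\^e numbers}

\subsection{The case of plane curves}
We write $(a\cdot b)$ for the intersection multiplicity of two plane curve germs.

\begin{lemma}\label{lem:plane}
Let $\phi:(\C^2,0)\to(\C^2,0)$ be finite of degree $e$. Assume that $g\circ\phi=h^r$,
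where $r\geq2$, both $g$ and $h$ are reduced, and $g$ is singular. Then
$$r^2\mu(h)\geq e\,\mu(g),$$
and the inequality is strict if $\mu(g)\geq2$.
\end{lemma}

\begin{proof}
If $\mu(g)=1$, we may take $g=y_1y_2$. The components of $\phi$ are coprime, so
$\phi=(h_1^r,h_2^r)$ and $h=h_1h_2$. Set $k=(h_1\cdot h_2)\geq1$. Then $e=r^2k$, while
$\mu(h)=\mu(h_1)+\mu(h_2)+2k-1\geq k$.

Assume next that $\mu(g)\geq2$, and let $u$ be a general linear form on the target. We use
Teissier's formula \cite{Teissier}, in the form given by the L\^e--Greuel formula:
$$(a\cdot\Jac(a,b))=\mu(a)-1+(a\cdot b).$$
It holds for $a$ reduced and $b\in\fm$ coprime to $a$. By the chain rule,
$$r\,h^{r-1}\Jac(h,\phi^*u)=\phi^*\Jac(g,u)\cdot\Jac\phi .$$
Since $h^{r-1}$ divides $\Jac\phi$, the germ $\phi^*\Jac(g,u)$ divides $\Jac(h,\phi^*u)$.
Also, $(h\cdot\phi^*a)=\frac er\,(g\cdot a)$ for any $a$ coprime to $g$. Therefore
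\begin{align*}
\mu(h)-1&=(h\cdot\Jac(h,\phi^*u))-(h\cdot\phi^*u)\\
&\geq\frac er\,\big((g\cdot\Jac(g,u))-(g\cdot u)\big)=\frac er\,(\mu(g)-1).
\end{align*}
Thus $r^2\mu(h)>re\,(\mu(g)-1)\geq e\,\mu(g)$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{th:main}
Let $F:(\C^n,0)\to(\C^n,0)$ be finite. Assume that $g\circ F=h^r$, where $r\geq2$ and both
$g$ and $h$ are reduced. Then $e_2(h)\geq e_2(g)$. If equality holds, then $V=\{g=0\}$ has
normal crossings.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a component of $\Sing V$ of dimension $n-2$, and write
$F^*[\Sigma]=\sum_{\Sigma'}e_{\Sigma'}[\Sigma']$. Choose a linear map
$t:\C^n\to\C^{n-2}$ which is finite on $\Sigma$. Then $t\circ F$ is finite on each $\Sigma'$.

Let $p$ be a general point of $\Sigma'$. The fibre of $t\circ F$ at $p$ and the fibre of $t$
at $F(p)$ are transversal slices as in \ref{p:transv}. The restriction of $F$ is a finite map
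between these slices. Its degree at $p$ is $e_{\Sigma'}$, because $\Sigma'\to\Sigma$ is a local
isomorphism there. By Lemma~\ref{lem:plane},
$$r^2\mu_{\Sigma'}(h)\geq e_{\Sigma'}\,\mu_\Sigma(g),$$
with strict inequality if $\mu_\Sigma(g)\geq2$.

Distinct germs $\Sigma$ give distinct germs $\Sigma'$. So \eqref{eq:e2} and
Corollary~\ref{cor:mult} yield
\begin{align*}
e_2(h)&\geq\sum_\Sigma\sum_{\Sigma'}\mu_{\Sigma'}(h)\mult\Sigma'
\ \geq\ \frac1{r^2}\sum_\Sigma\mu_\Sigma(g)\mult F^*[\Sigma]\\
&\geq\sum_\Sigma\mu_\Sigma(g)\mult\Sigma\ =\ e_2(g).
\end{align*}
If equality holds throughout, then $V$ is nodal in codimension one. It is free by
Theorem~\ref{th:free}, hence it has normal crossings by Proposition~\ref{prop:nc}.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $F:(\C^n,0)\to(\C^n,0)$ be finite, and let $V=\{g=0\}$ be a singular, reduced and
irreducible hypersurface. Assume that $F^{-1}(V)$ is irreducible, with reduced equation $h$.
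Then
$$(\lambda^{n-1}(h),\ldots,\lambda^0(h))\ \geq_{\rm lex}\
(\lambda^{n-1}(g),\ldots,\lambda^0(g)),$$
that is, \eqref{eq:conj} holds.
\end{corollary}

\begin{proof}
Write $g\circ F=h^r$. For $r=1$ the statement is \cite[Theorem 5.1]{JJA}. Assume that
$r\geq2$. A singular irreducible germ does not have normal crossings. Hence $e_2(h)>e_2(g)$ by
Theorem~\ref{th:main}, while $e_1(h)=e_1(g)=0$.
\end{proof}

\begin{example}\label{ex:final}
(a) Equality in Theorem~\ref{th:main} occurs for every $r$: take $g=y_1\cdots y_n$ and
$F=(x_1^r,\ldots,x_n^r)$. Then $e_2(h)=e_2(g)=\binom n2$. This map also attains the bounds of
Proposition~\ref{prop:order} and Corollary~\ref{cor:mult}.

(b) Let $F:\C^3\to\C^3$ be the quotient by the reflection group of type $A_3$. Here $r=2$ and
$V$ is the swallowtail. Its singular locus consists of a smooth nodal curve and a cuspidal
curve of multiplicity two, so $e_2(g)=1+2\cdot2=5$. The preimage $W$ is a union of six planes,
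with three double lines and four triple lines. Hence $e_2(h)=3+4\cdot4=19$.
\end{example}

\begin{remark}
In Examples \ref{ex:klein} and \ref{ex:final} the preimage $W$ is reducible. If $V$ is singular
and $W$ is irreducible, then $r\leq5$ by Corollary~\ref{cor:six}. If moreover $V$ is not free,
then $r=1$ by Theorem~\ref{th:free}. We do not know whether any of the values $2\leq r\leq5$
occurs with $V$ singular and $W$ irreducible.
\end{remark}

\end{document}
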